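\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,bm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\sQ}{\mathscr Q}\newcommand{\tg}{{\tilde g}}\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}\newcommand{\cN}{\mathcal N}\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}\newcommand{\cJ}{\mathcal J}\newcommand{\cS}{\mathcal S}
\newcommand{\fF}{\mathfrak F}\newcommand{\fa}{\mathfrak a}\newcommand{\bn}{\mathbf n}
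\newcommand{\sw}{\mathsf s}
\DeclareMathOperator*{\Res}{Res}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rec}{Rec}\DeclareMathOperator{\Reg}{Reg}

\begin{document}
\title[Refined quantum curves in arbitrary genus and degree]{Quantum curves from refined topological recursion: arbitrary genus and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kidwai and Osuga quantized spectral curves of genus zero and degree two by the refined topological recursion, for every value of the parameter $\beta$. We remove both restrictions on the curve. For a smooth spectral curve of degree $d$ and genus $\tg>0$ over $\PP^1$, we prove that a non-perturbative refined wavefunction can satisfy a linear differential equation with rational coefficients if and only if $\beta$ is a positive rational number. If $\beta$ has numerator $m$, the least possible order is $d\,m^{\tg}$. It is attained by an operator with polynomial coefficients, whose semiclassical limit is a power of the equation of the curve up to a polynomial factor in $x$.
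\end{abstract}

\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}
This paper concerns the quantization of spectral curves by the \emph{refined}, or $\beta$-deformed, topological recursion. The main theorem of Kidwai and Osuga \cite{KO} says that, on a curve of genus zero and degree two, the refined wavefunction solves a differential equation with rational coefficients. Osuga \cite{O1,O2} posed the problem of extending this to higher genus without passing to a limit in $\beta$. We solve this problem for smooth curves, in every degree as well as every genus. There are two steps.
\begin{enumerate}
\item We formulate the recursion in any degree by means of a Dunkl operator, and prove the properties of its output that quantization requires.
\item We prove that a quantum curve exists locally on the base for every $\beta$, and determine exactly when it exists globally.
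\end{enumerate}
In positive genus the answer depends on the arithmetic of $\beta$, which plays no role in genus zero.

\subsection{Background and motivation}
\subsubsection{Refined topological recursion}
The refinement of the Eynard--Orantin recursion \cite{EO} originates in the work of Chekhov and Eynard on $\beta$-ensembles \cite{CE}. It was defined geometrically in \cite{KO}, and extended to hyperelliptic curves in \cite{O1}. In positive genus the symmetry of its output was left as a conjecture in \cite{O1}, and the lack of a definition in higher degree is noted in \cite{KO,CDO}. We therefore prove all the foundations that we use.

\subsubsection{Quantum curves}
For $\beta=1$, large classes of genus zero curves were quantized in \cite{BE,IKT}. In positive genus the wavefunction has to be completed by theta functions \cite{EM,BoE}. The resulting quantum curves were constructed in \cite{Iw} for Painlev\'e I, in \cite{EGF,MO} for hyperelliptic curves, and in \cite{EGMO} in any degree; see also \cite{GZ}. In the refined setting, the closest results are \cite{KO} and Osuga's quantization of hyperelliptic curves in the Nekrasov--Shatashvili limit \cite{O1}.

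Two earlier observations point to special values of $\beta$. Iorgov, Lisovyy and Teschner \cite{ILT} showed that the monodromy of degenerate conformal blocks is built from shift and multiplication operators, which commute at central charge one. Rumanov \cite{Ru} found Lax pairs with $\kappa$ apparent singularities for the quantum Painlev\'e II equation when its parameter $\kappa$ is a positive integer.

\subsection{Main results}
Our curves have the form
\[
\Sigma:\quad P(x,\eta)=\eta^d+\sum_{b<d}P_b(x)\eta^b=0,\qquad \deg P_b\le(d-b)\ell,\qquad y=\eta/a(x),
\]
where $\deg a\le \ell+1$ and $\Sigma$ is smooth in the total space of $\cO_{\PP^1}(\ell)$. These are the smooth spectral curves of meromorphic Higgs bundles on $\PP^1$. No condition is placed on the ramification of $x$. For $d=2$ they include, after a M\"obius transformation of $x$, every irreducible curve $y^2=Q(x)$ for which $Q\,dx^2$ has only simple zeros. This contains the class considered in \cite{KO}.

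The recursion and its properties are given in Theorem \ref{thm:RTR}. As in \cite{KO}, it defines a wavefunction $\psi$, which depends on a divisor $[z]-\sum\nu_i[s_i]$. We take the $s_i$ over \emph{tame} points (Definition \ref{def:tame}); in the setting of \cite{KO} all poles of $y\,dx$ qualify. Each entire function $\theta$ on $\C^\tg$ gives a non-perturbative wavefunction $\Psi_\theta=\psi\cdot(\theta(\fa/\beta)+O(\hbar))$, where $\fa$ is the Abel map. Write $\tau$ for the period matrix, $\vartheta$ for Riemann's theta function, and $\ep=\hbar\beta^{1/2}$.

\begin{theorem}\label{thm:main}
Let $\cS$ be a refined spectral curve of degree $d$ and genus $\tg$, with a divisor as above, and let $\beta\in\C^*$. Let $\theta$ be entire, with $\theta(\fa/\beta)\not\equiv0$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Suppose that $\beta=m/m'$ with $m,m'$ coprime positive integers, that $\theta(v)=\vartheta(v+v_0\,|\,\tau/\beta)$, and put $r=m^\tg$. Alternatively, suppose that $\tg=0$, with $\beta$ arbitrary and $\theta=r=1$. Then, for some $n_0\ge0$,
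\[
\sum_{b=0}^{dr}w_b(x,\hbar)\Big(\ep\, a(x)\frac{d}{dx}\Big)^{b}\,\Psi_\theta=0,\qquad w_b\in\C[[\hbar]][x],\quad \deg_x w_b\le n_0+(dr-b)\ell,
\]
where $w_{dr}(x,0)\neq0$ and $\sum_bw_b(x,0)\eta^b=w_{dr}(x,0)\,P(x,\eta)^r$.

If $r=1$, one can take $n_0=\tg/\beta$, and the zeros of $w_d(x,0)$ are the finite $x$-coordinates of the zeros of $\theta(\fa/\beta)$.
\item Conversely, suppose that $\tg>0$ and that a nonzero differential operator with coefficients in $\C(x)((\hbar))$ annihilates $\Psi_\theta$. Then $\beta$ is a positive rational number, and the order of the operator is at least $d\,m^\tg$, where $m$ is the numerator of $\beta$.
\end{enumerate}
\end{theorem}

In (i), the nonvanishing hypothesis holds for generic $v_0\in\C^\tg$. Thus a curve of positive genus has a refined quantum curve of the expected order $d$ precisely when $1/\beta$ is a positive integer. The case $\tg=0$ is the existence statement of \cite{KO}.

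The loop equation below deforms the one used by Bouchard and Eynard \cite{BE}. Related equations occur for the $\beta$ two-matrix model \cite{BEMP}, and our operator $D$ is a version of the operators in \cite{SV,ChD}. Passing from regular local equations to a global one follows the unrefined literature, for instance \cite{MO,EGMO,HS}.

\subsection{Comments and open problems}
\begin{itemize}
\item We do not treat singular curves. These include the rational curves of degree $d\ge3$, and some of the curves allowed in \cite{O1} and, for $\beta=1$, in \cite{EGMO}.
\item In genus zero, \cite{KO} also shows that the coefficients are explicit polynomials in $\hbar$. In positive genus we obtain power series in $\hbar$, and make no claim of truncation.
\item For $r>1$ we have not computed the least $n_0$, nor studied the isomonodromic deformations of the equation.
\end{itemize}

\section{Refined topological recursion}
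Fix $\beta^{1/2}\in\C^*$, and put $\sQ=\beta^{1/2}-\beta^{-1/2}$, $\ep=\hbar\beta^{1/2}$ and $\delta=\hbar\beta^{-1/2}$. Thus $\ep\delta=\hbar^2$ and $\ep-\delta=\hbar\sQ$.

\subsection{Refined spectral curves and the recursion}
\begin{definition}
Let $d\ge2$ and $\ell\ge1$. A \emph{refined spectral curve} $\cS$ consists of:
\begin{itemize}
\item a nonzero polynomial $a(x)$ of degree at most $\ell+1$;
\item a polynomial $P(x,\eta;\hbar)=\sum_{b\le d}P_b(x;\hbar)\eta^b=P(x,\eta)+\sum_{N\ge1}\hbar^NP^{(N)}(x,\eta)$ with $P_d=1$ and $\deg_xP_b\le(d-b)\ell$, such that $\Sigma=\{P(x,\eta)=0\}$ is smooth in the total space of $\cO(\ell)$;
\item cycles $\cA_i,\cB_i$ cutting $\Sigma$ into a canonical polygon, and series $\kappa_i\in\hbar\C[[\hbar]]$.
\end{itemize}
\end{definition}

Put $y=\eta/a$. Let $\cR$ be the set of ramification points of $x$. Let $S$ be the divisor of $a$ as a section of $\cO(\ell+2)$; it contains $\infty$. The cycles are chosen to avoid the fibres over $S\cup x(\cR)$.

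By smoothness, $1,\eta,\dots,\eta^{d-1}$ is a basis of $x_*\cO_\Sigma$ over $\C$, and $dx/P_\eta$ is holomorphic and nonvanishing there. The forms
\begin{equation}\label{eq:hol}
x^j\eta^b\,dx/P_\eta,\qquad 0\le j\le(d-1-b)\ell-2,
\end{equation}
are a basis of the holomorphic differentials, so $\tg=\ell d(d-1)/2-d+1$. We write $u_i$ for the $\cA$-normalized basis and $B$ for the $\cA$-normalized fundamental bidifferential.

Two points are \emph{conjugate} if they lie on the closure of $\{x(p)=x(q),\,p\ne q\}\subset\Sigma^2$. We call $\cS$ \emph{generic} if $S$ is reduced and $x$ has simple ramification, with distinct branch values outside $S$. Generic curves are dense for fixed $(d,\ell)$. Their monodromy group is transitive and generated by transpositions. It is therefore $\mathfrak S_d$, and the curve of conjugate pairs is irreducible.

\subsubsection*{Notation}
A \emph{$k$-pointed series} is a family $F(p_1,\dots,p_k;J)$ of power series in $\hbar$, one for each length of the tuple $J$ of further points, which we call \emph{spectators}. The coefficients are rational functions, symmetric in $J$. They may have poles only where a variable lies in $\cR\cup x^{-1}(S)$ or two variables are conjugate. In particular they can be restricted to diagonals. These series form a ring $\fF_k$, with $(FG)(J)=\sum_{J_1\sqcup J_2=J}F(J_1)G(J_2)$. When we integrate or change coordinate, each spectator $q$ carries a factor $dx_q$, where $x_q=x(q)$.

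The term in $\hbar^j$ with $n$ spectators has \emph{level} $j+n$. We write $F^{(N)}$ for the part of level $N$, and $F=O(N)$ if all lower levels vanish. With $\partial_q=\partial/\partial x_q$, put
\[
(\nabla_pF)(J)=F(J\cup p),\qquad E_q[F(q)](J)=\sum_{q\in J}\partial_qF(q;J\setminus q).
\]
Given $W\in\fF_1$ with $W^{(0)}=y$, define operators on $\fF_1$ by
\begin{equation}\label{eq:D}
DF(p)=\big(W(p)+\hbar\sQ\,\partial_p+\hbar^2\nabla_p\big)F(p)+E_q\Big[\frac{F(p)-F(q)}{x_p-x_q}\Big],\qquad Y=a(x_p)D.
\end{equation}
The operator $D-y$ raises the level.

\begin{definition}
The \emph{refined topological recursion} determines $W$ from the \emph{loop equation}
\begin{equation}\label{eq:loop}
\sum_{b=0}^dY^b\big(P_b(x;\hbar)+a(x)H_b(x)\big)=0
\end{equation}
and the normalization $\oint_{\cA_i}(W-y)\,dx=\kappa_i$. Here $H_b=O(1)$ is an unknown polynomial in $x$ of degree at most $(d-1-b)\ell-2$, with coefficients in $\fF_0$. For $2g\in\Z_{\ge0}$ and $|J|=n-1$ we set
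\[
\omega_{g,n}(p,J)=[\hbar^{2g}]\,W(p;J)\,dx_p\prod_{q\in J}dx_q .
\]
\end{definition}

At level $N$, equation \eqref{eq:loop} reads $aP_\eta W^{(N)}+a\sum_b\eta^bH_b^{(N)}+\Rec^{(N)}=0$, where $\Rec^{(N)}$ involves $W$ and $H$ only at lower levels. By \eqref{eq:hol}, the only possible solution is
\begin{equation}\label{eq:rec}
W^{(N)}dx=\tilde w-\sum_iu_i\Big(\oint_{\cA_i}\tilde w-\kappa_i^{(N)}\Big),\qquad \tilde w=-\frac{\Rec^{(N)}dx}{aP_\eta}.
\end{equation}
At level one this gives
\begin{align}
\omega_{\frac12,1}&=-\frac{\sQ}{2}\frac{dP_\eta}{P_\eta}-\Big(P^{(1)}+\frac\sQ2aP_{x\eta}\Big)\frac{dx}{aP_\eta}+\text{holomorphic},\label{eq:half}\\
\omega_{0,2}(p,q)&=B(p,q)-\frac{dx_p\,dx_q}{(x_p-x_q)^2}.\label{eq:02}
\end{align}
For \eqref{eq:02}, note that
\[
\tilde w(p;q)+\frac{dx_p}{(x_p-x_q)^2}=\partial_q\Big[\frac{P(x_q,\eta_p)}{(\eta_p-\eta_q)(x_p-x_q)}\Big]\frac{dx_p}{P_\eta(p)} .
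\]
The differentiated bracket is $O(x_p^{(d-1)\ell-2})$ at infinity. So the only pole in $p$ is the standard double pole at $q$.

\subsection{Properties of the recursion}
\begin{theorem}\label{thm:RTR}
The recursion has a unique solution $W\in\fF_1$. For $n\ge2$:
\begin{enumerate}[label={\bf RTR\arabic*:},leftmargin=1.7cm]
\item $\omega_{g,n}$ is symmetric;
\item the poles of $\omega_{g,n}(p,J)$ in $p$ lie in $\cR$ or at conjugates of points of $J$;
\item $\omega_{g,n}$ has no residues and no $\cA$-periods in any variable;
\item if $(g,n)\ne(0,2)$, then $\int^q\omega_{g,n}(p,\cdot\,,J)$ has no residue in $p$ at the conjugates of $q$.
\end{enumerate}
\end{theorem}

The proof uses three lemmas, which are proved in Appendix \ref{app}.

\begin{lemma}[The point at infinity]\label{lem:inf}
In the coordinate $\xi=1/x$, with $\tilde a=-\xi^{\ell+2}a$ and $\tilde\eta=\xi^\ell\eta$, equation \eqref{eq:loop} keeps its form, except that each factor $Y$ is shifted by a constant multiple of $\hbar\sQ\,\tilde a/\xi$. The new $H_b$ may have extra poles at spectators over $x=0$.
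\end{lemma}

\begin{definition}\label{def:tame}
A point $x_0\in S$ of multiplicity $k$ is \emph{tame} if either $k=1$ and $x$ is unramified over $x_0$, or $k\ge2$ and all $\omega_{g,1}$ with $g>0$ have at most simple poles over $x_0$.
\end{definition}

Let $u=x-x_0$, or $u=\xi$ if $x_0=\infty$. Let $I$ be a set of variables, each placed near a chosen point of the fibre over $x_0$. We write $v_I(F)\in\mathbb Q\cup\{\infty\}$ for the order of $F$ in $t$ under the scaling $u_i\mapsto tu_i$, $i\in I$, with the other variables generic. Differentials are scaled too, so $v_I(du_i)=1$.

\begin{lemma}[Scaling]\label{lem:scal}
Let $x_0$ be tame, and suppose that the recursion has been solved through level $N$. Let $\omega_{g,n}$ have level between $1$ and $N$, and let $I$ contain its first variable.
\begin{enumerate}[label={\rm(\alph*)}]
\item We have $v_I(\omega_{g,n})\ge0$, with strict inequality if $I$ omits a variable. The weak inequality also holds for sets that omit the first variable.
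\item If $k=1$ and $x_0\neq\infty$, the part of $\omega_{g,n}$ of order zero depends only on $a'(x_0)$, on $P(x_0,\eta;\hbar)$, and on the chosen points of the fibre.
\item If $k\ge2$, the condition on $\omega_{g,1}$ in Definition \ref{def:tame} follows from the conditions for smaller $g$ whenever $g\ge1$ and $P^{(2g)}=0$.
\end{enumerate}
\end{lemma}

For example, by \eqref{eq:half} and (c), the choice $P(x,\eta;\hbar)=P-\frac12\hbar\sQ\,aP_{x\eta}$ makes all multiple points of $S$ tame. Put $\Sigma^\circ=\Sigma\setminus x^{-1}(S)$.

\begin{lemma}[Compatibility]\label{lem:comp}
Let $\cS$ be generic and $N\ge2$. Suppose that \eqref{eq:loop} holds through level $N$, and that $W$ is symmetric in all its variables below level $N$. Then
\[
\alpha=\big(W^{(N)}(p_1;p_2,J)-W^{(N)}(p_2;p_1,J)\big)\,dx_{p_1}dx_{p_2}
\]
is a finite sum of terms $\phi(p_1)\chi(p_2,J)$ and $\phi(p_2)\chi(p_1,J)$ in which the form $\phi$ is holomorphic on $\Sigma^\circ$.
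\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:RTR}]
We first treat all generic curves together, by induction on the level $N$. Level one is settled by \eqref{eq:half} and \eqref{eq:02}. Let $N\ge2$.

\emph{Existence.} Call a series \emph{period-free} if it has no residues and no $\cA$-periods in any spectator. Below level $N$, the series $W$ is period-free, so $Y$ preserves this property. By \eqref{eq:loop}, level by level, the $H_b$ are period-free below level $N$. Hence $\tilde w$ is period-free.

Apply Lemma \ref{lem:comp} to the solution with $H^{(N)}=0$. It shows that $\tilde w(p;q,J)dx_q$ and $\tilde w(q;p,J)dx_p$ have the same polar part where $p$ and $q$ are conjugate. So $\tilde w$ has no residue in $p$ at the conjugates of its spectators, and the contour $\cA_i$ can be moved across them. Thus $\oint_{\cA_i}\tilde w$ lies in $\fF_0$ and has no residues in the spectators, and \eqref{eq:rec} defines $W^{(N)}$.

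\emph{Poles.} All points of $S$ are tame. Apply Lemma \ref{lem:scal}(a) with $I$ a single variable. For $n\ge2$ it shows that $\omega_{g,n}$ is regular over $S$ in its first variable. In the other variables it has at most simple poles there, and these have no residue. This proves RTR2.

\emph{RTR4.} Let $\rho$ be the residue in question. Its derivative in $q$ is a residue of $\omega_{g,n}$ in $p$ at a conjugate of $q$, which vanishes. So $\rho$ is constant on the irreducible curve of conjugate pairs. It can therefore be computed from the part of order zero for $I=\{p,q\}$, at any zero $x_0$ of $a$. If $J\neq\emptyset$, this part vanishes by Lemma \ref{lem:scal}(a).

Let $J=\emptyset$ and fix $a$. By Lemma \ref{lem:scal}(b), $\rho$ is unchanged by variations of $P(x,\eta;\hbar)$ that vanish at $x_0$. The polynomial $a$ has two distinct zeros, and variations vanishing at one or the other span all variations. So $\rho$ is locally constant as a function of $P(x,\eta;\hbar)$. On the other hand, replacing $P(x,\eta;\hbar)$ by $\lambda^dP(x,\eta/\lambda;\hbar/\lambda)$, and $\kappa_i(\hbar)$ by $\lambda\kappa_i(\hbar/\lambda)$, multiplies $\omega_{g,2}$ by $\lambda^{-2g}$. Since $g>0$, we get $\rho=0$.

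\emph{Periods.} For a spectator $q$, consider $\int_o^q\tilde w$. By RTR4 it has no residue in $p$ at the conjugates of $q$ or $o$. So its period in $p$ along $\cA_i$ is a primitive of $\oint_{\cA_i}\tilde w$ for $q$ in the universal cover. When $q$ has gone once around $\cA_j$, the integral $\int_o^q\tilde w$ vanishes. Hence $W^{(N)}$ is period-free.

\emph{Symmetry.} Fix a generic $J$. Let $\mathcal V$ be the space of meromorphic forms that are regular over $S$ and have zero periods along the contours $\cA_i$. Lemma \ref{lem:comp} and the previous steps give $\alpha\in\mathcal V\otimes\mathcal V$. The map $\mathsf p$ taking a form to its principal parts on $\Sigma^\circ$ is injective on $\mathcal V$, and $(\mathsf p\otimes\mathsf p)\alpha=0$ by the same lemma. So $\alpha=0$, which proves RTR1 and RTR3.

Finally, place an arbitrary $\cS$ in the family of all nearby curves. By induction, $\tilde w$ is meromorphic on the total space, with poles only on the divisors permitted in $\fF_1$. Its residues at conjugates of spectators vanish on generic members, and hence on all members. So \eqref{eq:rec} defines $W^{(N)}$ throughout the family, and RTR1--RTR4 extend by continuity.
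\end{proof}

\subsection{Reduction to the known cases}
The two propositions below identify our recursion with the existing ones.

Let $y^2=Q(x)$ be irreducible, where $Q\,dx^2$ has only simple zeros and has a pole at $\infty$. Let $S$ be the least divisor such that $2S$ bounds its poles. Then $Q=R/a^2$, and $\eta^2=R$ is smooth. Write $\sigma$ for the involution. Choose a set $\mathcal P_+$ containing one point from each conjugate pair of unramified poles of $y\,dx$. The recursion of \cite{O1,O2} starts from \eqref{eq:02} and
\[
\omega_{\frac12,1}=\frac\sQ2\Big(-\frac{dy}{y}+\sum_{s\in\mathcal P_+}\mu_s\int_{\sigma(s)}^sB\Big)+\text{holomorphic}.
\]
It continues with
\begin{equation}\label{eq:Os}
\omega_{g,n}(p_0,J)=\Big(\sum_{p\in Z}-\sum_{p\in\sigma(Z)\cup\cR}\Big)\Res_p\frac{\int_{\sigma(p)}^pB(p_0,\cdot)}{4\,\omega_{0,1}(p)}\Rec^\sQ_{g,n}(p,J),
\end{equation}
where $Z=\{p_0\}\cup J\cup\mathcal P_+$. Here $2\omega_{0,1}\omega_{g,n}+\Rec^\sQ_{g,n}$ is the corresponding coefficient of $\mathcal L\,dx_p^2$, with
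\[
\mathcal L=\big(W+\hbar\sQ\partial_p+\hbar^2\nabla_p+E_q[(x_p-x_q)^{-1}]\big)W .
\]
In genus zero this is equivalent to the recursion of \cite{KO}; see \cite{O1}.

\begin{proposition}\label{prop:two}
This recursion is the special case
\[
P(x,\eta;\hbar)=\eta^2-\hbar\sQ a'\eta-R-\hbar R_1-\hbar^2(R_2-\sQ^2aa'')
\]
of ours, for suitable $R_1$, $R_2$ and $\kappa_i$. Every pole of $y\,dx$ then lies over a tame point.
\end{proposition}

\begin{proof}
Expanding \eqref{eq:loop} gives
\[
a^2\mathcal L=R+\hbar R_1+\hbar^2R_2+a\,E_q\Big[\frac{a(x_q)W(q)}{x-x_q}\Big]+a\,h,\qquad\deg_xh\le\ell-2 .
\]
So $\lambda_{g,n}=\omega_{g,n}+\Rec^\sQ_{g,n}/2\omega_{0,1}$ is $\sigma$-anti-invariant. Its poles lie in $J\cup\sigma(J)$, apart from the terms $R_j\,dx/2a\eta$ for $(g,n)=(\frac j2,1)$. These terms can be arbitrary anti-invariant forms with simple poles on $\mathcal P_+\cup\sigma(\mathcal P_+)$.

Choose $R_1$ and $\kappa^{(1)}_i$ to give the required $\omega_{\frac12,1}$. The form $\Rec^\sQ_{1,1}/\omega_{0,1}$ has at most simple poles at the poles of $y\,dx$, so we can choose $R_2$ to make $\omega_{1,1}$ regular on $\mathcal P_+$. By induction, every other $\Rec^\sQ_{g,n}$ with $2g-2+n>0$ has at most simple poles on $\mathcal P_+$, and $\omega_{g,n}$ is regular there.

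Now substitute $\Rec^\sQ_{g,n}/2\omega_{0,1}=\lambda_{g,n}-\omega_{g,n}$ in the right side of \eqref{eq:Os}. The contributions of $\lambda_{g,n}$ at $Z$ and $\sigma(Z)$ cancel, and it has no poles on $\cR$. By the Riemann bilinear identity, the rest equals $\omega_{g,n}(p_0,J)$ plus a multiple of $\sum_iu_i(p_0)\oint_{\cA_i}(\omega_{g,n}-\sigma^*\omega_{g,n})$. For $n\ge2$ this sum vanishes by RTR3. For $n=1$ it is absorbed in the choice of $\kappa_i^{(2g)}$.

A pole of $y\,dx$ is either unramified or lies over a multiple point of $S$. Tameness therefore follows from Lemma \ref{lem:scal}(c).
\end{proof}

\begin{proposition}
Let $\cS$ be generic, with $\beta=1$, all $P^{(N)}=0$ and all $\kappa_i=0$. For $2g-2+n>0$, the $\omega_{g,n}$ are the Eynard--Orantin differentials, with the sign convention of \cite{KO}.
\end{proposition}

\begin{proof}
Form $W$ from the Eynard--Orantin differentials and \eqref{eq:02}. Consider the commuting operators $W(p)+E_q[(x_p-x_q)^{-1}]+\hbar^2\nabla_p$, as $p$ runs over a fibre. Let $e_k(x)$ be their $k$th elementary symmetric polynomial applied to $1$. Define $U_k(p)$ in the same way, omitting the point $p$.

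The higher loop equations \cite{BE}, \cite[\S4]{EGMO} state that $e_k$ has no poles at the branch values. Its poles at $x=x_q$ come from $B$, and they cancel in
\[
\Phi_k:=e_k-E_q\Big[\frac{U_{k-1}(q)}{x-x_q}\Big]=U_k+DU_{k-1}.
\]
Since $U_d=0$, we get $\sum_b(-D)^b\Phi_{d-b}=0$, where $\Phi_0=1$ and each $\Phi_k$ is regular in $x$ outside $S$.

Our solution satisfies an equation of the same shape, by \eqref{eq:loop} and the commutation rule \eqref{eq:onecomm} below. At the first level where the two solutions differ, their difference is therefore a holomorphic form on $\Sigma^\circ$ with no $\cA$-periods.

Both solutions are regular over $S$ at positive levels. For ours this is RTR2 if $n\ge2$. For $n=1$, evaluating \eqref{eq:loop} at a point $s$ over $x_0\in S$ gives $P(x_0,aW(s))=0$, so $aW(s)=\eta(s)$; at infinity we use Lemma \ref{lem:inf}. Hence the difference vanishes.
\end{proof}

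\section{Quantum curves}
\subsection{The wavefunctions}
Fix points $s_i\in\Sigma$ over tame points, and weights $\nu_i\in\C$ with $\sum\nu_i=1$. Let $\gamma_z=\sum\nu_i[s_i,z]$, with paths inside the polygon, and put $\fa_j(z)=\int_{\gamma_z}u_j$. We write $\int_\gamma^{\,n}$ for integration over $\gamma$ in $n$ variables.

We also use base points $o_i$ in \emph{general position} in place of the $s_i$. This means that they lie outside $\cR\cup x^{-1}(S)$ and have distinct values of $x$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:int}
Let $n\ge2$ and $(g,n)\ne(0,2)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The iterated integrals of $\omega_{g,n}$ between points of the universal cover of $\Sigma$ depend neither on the paths nor on the order of integration, and are unchanged by adding $\cA$-cycles. They are meromorphic in the endpoints and the remaining variables. Poles occur only where one of these lies in $\cR$ or two of them are conjugate.
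\item Suppose that one variable is left free or integrated over a $\cB$-cycle. Then the integrals based at the $s_i$ exist. They are limits of those based at points $o_i$ in general position, which approach the $s_i$ along generic rays, one fibre at a time.
\item The form $\int_{\gamma_z}^{\,n-1}\omega_{g,n}(z,\cdot)$ has at most simple poles over tame points. It is holomorphic there if at least one chain is replaced by a $\cB$-cycle.
\end{enumerate}
\end{lemma}

The wavefunction of \cite{KO} is $\psi=\exp\sum\frac{\hbar^{2g-2}\delta^n}{n!}\int_{\gamma_z}^{\,n}\omega_{g,n}$. Only its logarithmic derivative matters, so we define it up to a constant by
\[
\ep\,d\log\psi=\sum_{g}\sum_{n\ge0}\frac{\hbar^{2g}\delta^n}{n!}\int_{\gamma_z}^{\,n}\omega_{g,n+1}(z,\cdot).
\]
For $\bn\in\C^\tg$, put
\[
G(z,\bn)=\sum_{\substack{n\ge1\\2g-2+n>0}}\frac{\hbar^{2g-2}\delta^n}{n!}\Big(\int_{\gamma_z+\bn\cdot\cB}^{\,n}-\int_{\gamma_z}^{\,n}\Big)\omega_{g,n}.
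\]
The difference is expanded multilinearly, so every term contains a $\cB$-cycle. This series is divisible by $\hbar$, and is polynomial in $\bn$ at each order.

\begin{definition}
The \emph{non-perturbative wavefunction} of an entire function $\theta$ on $\C^\tg$ is
\[
\Psi_\theta(z)=\psi(z)\,\Big[e^{G(z,\,\partial_v/2\pi i)}\,\theta(v)\Big]_{v=\fa(z)/\beta}.
\]
\end{definition}

This is $e^{\int y\,dx/\ep}$ times a power series in $\hbar$. Write $\psi_\bn$ for the case $\theta=e^{2\pi i\bn\cdot v}$. Since $\oint_{\cB_j}B=2\pi i\,u_j$, the $\psi_\bn$ with $\bn\in\Z^\tg$ are, up to constants, the analytic continuations of $\psi$. The choice $\theta=\vartheta(v+v_0|\tau/\beta)$ is a weighted sum of them all. For $\beta=1$ it is the completion of \cite{EM,BoE}.

Define
\[
\mathsf A_j\theta(v)=\theta(v+e_j/\beta),\qquad \mathsf B_j\theta(v)=e^{2\pi iv_j}\,\theta(v+\tau e_j/\beta),
\]
where $e_j$ is the standard basis. By Lemma \ref{lem:int}(a), continuation along $\cA_j$ fixes $G$. Continuation along $\cB_j$ takes $G(z,\bn)$ to $G(z,\bn+e_j)-G(z,e_j)$. Hence, up to constant factors,
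\begin{equation}\label{eq:mon}
\Psi_\theta(z+\cA_j)=\Psi_{\mathsf A_j\theta}(z),\qquad\Psi_\theta(z+\cB_j)=\Psi_{\mathsf B_j\theta}(z),
\end{equation}
and loops around single points of $\Sigma$ act by constants. These operators commute with one another, except that
\begin{equation}\label{eq:heis}
\mathsf A_j\mathsf B_j=e^{2\pi i/\beta}\,\mathsf B_j\mathsf A_j .
\end{equation}

\subsection{WKB analysis}
Let $K$ be the field of meromorphic germs at a generic point of the $x$-line, and let $y_1,\dots,y_d\in K$ be the branches of $y$.

\begin{lemma}\label{lem:wkb}
Let $\chi_{ij}=e^{\int y_idx/\ep}f_{ij}$ for $1\le i\le d$ and $1\le j\le r$, with $f_{ij}\in K[[\hbar]]$. Suppose that, for each $i$, the functions $f_{ij}|_{\hbar=0}$ are linearly independent over $\C$. Then a unique monic operator of order $dr$ in $K[[\hbar]][\ep\partial_x]$ annihilates all $\chi_{ij}$. Its semiclassical limit is $\prod_i(y-y_i)^r$. No nonzero operator of lower order over $K((\hbar))$ annihilates them all.
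\end{lemma}

\begin{proof}
For fixed $i$, the Wronskian of the $f_{ij}$ is a unit of $K[[\hbar]]$. So they solve a monic equation of order $r$ in $\partial_x$ over this ring. Multiplying by $\ep^r$ and conjugating by the exponential gives a monic operator $L_i$ in $\ep\partial_x$, with limit $(y-y_i)^r$. An operator annihilates $\chi_{i1},\dots,\chi_{ir}$ exactly when its remainder on right division by $L_i$ is zero.

Consider the map sending an operator of order less than $dr$ to its $d$ remainders. It is a map of free $K[[\hbar]]$-modules of rank $dr$, and is invertible modulo $\hbar$ by the Chinese remainder theorem. Hence it is invertible, and all the claims follow.
\end{proof}

\subsection{Local quantum curves}
The next result holds for every $\beta$. It shows that the poles of growing order which $\log\psi$ has at the ramification points do not appear in the differential equation.

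\begin{proposition}\label{prop:loc}
Every $x_0\in\C$ lies in a disc $U$ with the following property. For each entire $\theta$ there are $A_b,A_b^\theta\in\cO(U)[[\hbar]]$ such that, on all sheets over $U$,
\[
(\ep a\partial_x)^d\psi=\sum_{b<d}A_b\,(\ep a\partial_x)^b\psi,\qquad\Psi_\theta=\sum_{b<d}A^\theta_b\,(\ep a\partial_x)^b\psi .
\]
The same holds at $\infty$ with $\ep\tilde a\partial_\xi$ in place of $\ep a\partial_x$.
\end{proposition}

\begin{proof}
We take $x_0$ finite. At infinity the shifts in Lemma \ref{lem:inf} are holomorphic multipliers which raise the level, so they do not affect the argument.

Put $\tilde U=x^{-1}(U)$. Since $\psi^{-1}(\ep a\partial_x)^b\psi=\eta^b+O(\hbar)$, both expansions exist uniquely with coefficients meromorphic at $x_0$. We must show that the coefficients are holomorphic.

Suppose that $x_0$ is tame or lies outside $S\cup x(\cR)$. By Lemma \ref{lem:int} and \eqref{eq:02}, the series $\ep a\partial_x\log\psi$ and $\Psi_\theta/\psi$ are holomorphic on $\tilde U$. The claim follows because the $\eta^b$ are a basis of $\cO(\tilde U)$ over $\cO(U)$.

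Otherwise, choose $U$ so that $\tilde U$ avoids the cycles and the base points. Holomorphy of the coefficients survives limits that are locally uniform on $U\setminus x_0$. By Lemma \ref{lem:int}(b), we may therefore use base points $o_i$ in general position.

\emph{Step 0: integrating the loop equation.} Fix $\bn\in\C^\tg$. For $z\in\tilde U$, put
\[
F^z(p;J)=\sum_{n\ge0}\frac{\delta^n}{n!}\int_{\gamma_z+\bn\cdot\cB}^{\,n}F(p;J,\cdot),\qquad \cJ_p=W^z(p)+\hbar^2\nabla_p,\qquad \hat Y=a(x_z)\Big(\ep\frac d{dx_z}+W^z(z)\Big).
\]
The map $F\mapsto F^z$ preserves products and levels. Moreover $\frac{d}{dx_z}F^z(p)=\delta\nabla_zF^z(p)$. By RTR1 and $\ep\delta=\hbar^2$, the operators $\cJ_p$ and $\hat Y$ commute. Integrating the total derivatives in \eqref{eq:D} gives
\begin{align}
(YF)^z(p)&=a(x_p)\Big((\cJ_p+\hbar\sQ\partial_p)F^z(p)+\delta\,\frac{F^z(p)-F^z(z)}{x_p-x_z}+TF^z(p)\Big),\label{eq:Yp}\\
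(YF)^z(z)&=\hat Y\big(F^z(z)\big)+a(x_z)\,TF^z(z),\label{eq:Yz}
\end{align}
where
\[
TF(p)=E_q\Big[\frac{F(p)-F(q)}{x_p-x_q}\Big]-\delta\sum_i\nu_i\frac{F(p)-F(o_i)}{x_p-x_{o_i}}.
\]
The second formula is the first at $p=z$, using $\hbar\sQ+\delta=\ep$.

We apply these formulas to the series $F=Y^j(P_b+aH_b)$. They are elementary for chains made of short paths, and extend by analytic continuation. Indeed $W^z$ continues by Lemma \ref{lem:int}(a), and then $H_b^z$ and $F^z$ continue, level by level, by \eqref{eq:loop} and \eqref{eq:Yp}.

Keep $p$ and the spectators outside $\tilde U$. Let $M$ be the set of sums $\sum_{b<d}C_b\,\hat Y^b1$, where each series $C_b$ depends on $z$ holomorphically through $x_z\in U$, and may also depend on $p$. This set is stable under $\partial_p$, under $E_q$, and under evaluation and integration in $p$. A series that is $O(n)$ lies in $M+O(n+1)$ exactly when its level $n$ part is holomorphic in $z$. So a series $X\in M+O(n)$ has a class $[X]$ modulo $M+O(n+1)$, which is a principal part in $z$.

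We prove by induction on $N$ that
\begin{equation}\label{eq:HN}
\hat YM\subset M+O(N).
\end{equation}
The case $N=1$ is clear. Assume \eqref{eq:HN}, and put $M_1=M\cap O(1)$. The coefficients of an element of $M_1$ are $O(1)$. Hence $M_1+O(N+1)$ is stable under $\hat Y$.

\emph{Step 1: $W^z(p)$ and $H_b^z$ lie in $M+O(N+1)$.} They lie in $M+O(1)$. Suppose that they lie in $M+O(n)$, with $1\le n\le N$. We have $W^z(p)\in y(p)+M_1+O(n)$, and
\[
\cJ_p(C\hat Y^b1)=(\hbar^2\nabla_pC)\hat Y^b1+C\,\hat Y^bW^z(p).
\]
Thus $\cJ_p$ preserves $M+O(n)$, and $[\cJ_pX]=y(p)[X]+X^{(0)}[W^z(p)]$.

By \eqref{eq:Yp} and \eqref{eq:Yz}, all the series $F^z(p)$ and $F^z(z)$ lie in $M+O(n)$. The terms of \eqref{eq:Yp} other than $\cJ_p$ preserve $M$ and raise the level, so they have class zero. The class of the loop equation is therefore
\[
P_\eta(p)\,[W^z(p)]+\sum_b\eta(p)^b\,[H^z_b(x_p)]=0 .
\]
By \eqref{eq:hol}, $[W^z(p)]\,dx_p$ is a holomorphic differential in $p$.

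The $\cA$-periods of $W^z(p)$ do not depend on $z\in\tilde U$. This follows from RTR3 and, for the term \eqref{eq:02}, from the fact that $\gamma_z$ stays inside the polygon. Hence $[W^z(p)]=0$, and then $[H^z_b]=0$. This advances $n$ by one.

\emph{Step 2: the equation at $p=z$.} By Step 1, $(P_b+aH_b)^z(z)\in P_b(x_z;0)+M_1+O(N+1)$. Every term $TF^z(z)$ lies in $M_1+O(N+1)$, and this space is $\hat Y$-stable. So \eqref{eq:loop} and \eqref{eq:Yz} give
\[
\sum_{b\le d}\hat Y^bP_b(x_z;0)\in M+O(N+1).
\]
The terms with $b<d$ lie in $M$ by the Leibniz rule. Hence $\hat Y^d1\in M+O(N+1)$, which is \eqref{eq:HN} for $N+1$.

\emph{Step 3: conclusion.} We now know that $\hat Y^d1$ and $W^z(p)$ lie in $M$. Take the components without spectators, for which $\hat Y^b1=\psi_\bn^{-1}(\ep a\partial_x)^b\psi_\bn$. The case $\bn=0$ gives the first formula.

Up to a term independent of $z$, we have $\ep\,\partial_{n_j}\log\psi_\bn=\oint_{\cB_j}W^z(p)\,dx_p$. So $\partial_{n_j}\psi_\bn$ is a combination of the $(\ep a\partial_x)^b\psi_\bn$, $b<d$, with coefficients holomorphic on $U\times\C^\tg$. Repeated differentiation at $\bn=0$ gives the second formula for polynomial $\theta$. An entire $\theta$ is the limit of its Taylor polynomials.
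\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
For $\tg>0$, write $\theta=\sum_j\theta_j$, where $j$ runs over $(\Z/m)^\tg$ and
\[
\theta_j(v)=\sum_{\bn\equiv j\ (\mathrm{mod}\ m)}e^{\pi i\,\bn\cdot\tau\bn/\beta+2\pi i\,\bn\cdot(v+v_0)} .
\]
The $\theta_j$ are joint eigenvectors of the $\mathsf A_i$ with distinct characters. The $\mathsf B_i$ permute them transitively up to scalars. Since $\theta(\fa/\beta)\not\equiv0$, the $r$ functions $\theta_j(\fa/\beta)$ are nonzero and linearly independent. For $\tg=0$ there is just one function, $\theta=1$.

Apply Lemma \ref{lem:wkb} to the $\Psi_{\theta_j}$ on the $d$ sheets. After multiplication by $a^{dr}$, it gives an operator $L=\sum_bf_b(\ep a\partial_x)^b$ with $f_{dr}=1$ and semiclassical limit $P^r$. By \eqref{eq:mon} and uniqueness, the $f_b$ are single-valued in $x$.

Near $x_0\in\C$, Proposition \ref{prop:loc} writes $(\ep a\partial_x)^b\Psi_{\theta_j}=\sum_{c<d}C_{b,jc}(\ep a\partial_x)^c\psi$ with $C_{b,jc}\in\cO(U)[[\hbar]]$. The $f_b$ are then the unique solution of the $dr$ linear equations $\sum_bf_bC_{b,jc}=0$ with $f_{dr}=1$. By Cramer's rule, $f_b=h_b/h$ with $h_b,h\in\cO(U)[[\hbar]]$.

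The $f_b$ contain no negative powers of $\hbar$, so we may cancel a power of $\hbar$ and assume $h|_{\hbar=0}\ne0$. By Weierstrass preparation, $h$ is a unit times a monic polynomial $w_{x_0}\in\C[[\hbar]][x]$, whose degree is the order of $h|_{\hbar=0}$ at $x_0$. So $w_{x_0}f_b$ is holomorphic at $x_0$.

The same argument at infinity gives a polynomial $w_\infty(\xi)$. By compactness, we may take $w_{x_0}=1$ for all but finitely many $x_0$. Put
\[
w=x^{\deg w_\infty}w_\infty(1/x)\prod_{x_0\in\C}w_{x_0},\qquad n_0=\sum_{x_0\in\PP^1}\deg w_{x_0},\qquad w_b=wf_b .
\]
Each $\hbar$-coefficient of $w_b$ is entire. We have $\ep a\partial_x=x^\ell\,\ep\tilde a\partial_\xi$, and $\tilde a/\xi$ is holomorphic. Hence $\xi^{(dr-b)\ell}w_\infty f_b$ is holomorphic at $\xi=0$. So $w_b$ is a polynomial of degree at most $n_0+(dr-b)\ell$, and $wL$ is the required operator.

If $r=1$, the determinant $h|_{\hbar=0}$ is the norm of $\theta(\fa/\beta)$ from $\cO(\tilde U)$ to $\cO(U)$. Thus $\deg w_{x_0}$ counts the zeros of $\theta(\fa/\beta)$ over $x_0$. For $\tg>0$ we have $m=1$. The function then has constant multipliers along the $\cA_j$, and multipliers $\mathrm{const}\cdot e^{-2\pi im'\fa_j}$ along the $\cB_j$. The argument principle on the polygon gives $m'\tg=\tg/\beta$ zeros.
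\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\Theta$ be the span of the orbit of $\theta$ under the group generated by the $\mathsf A_j$ and $\mathsf B_j$. The operator has single-valued coefficients. By \eqref{eq:mon}, it annihilates $\Psi_{\theta'}$ on every sheet for every $\theta'\in\Theta$. By Lemma \ref{lem:wkb}, its order is at least $d\dim\mathcal H$, where $\mathcal H=\{\theta'(\fa/\beta):\theta'\in\Theta\}$. In particular $0<\dim\mathcal H<\infty$.

The group acts on $\mathcal H$ by
\[
\mathsf A_j\phi(z)=\phi(z+\cA_j),\qquad\mathsf B_j\phi(z)=e^{2\pi i\fa_j(z)/\beta}\phi(z+\cB_j).
\]
Taking determinants in \eqref{eq:heis} shows that $e^{2\pi i/\beta}$ is a root of unity. So $1/\beta=m'/m$ in lowest terms, with $m>0$ and $m'\ne0$.

The operators $\mathsf A_j$ and $\mathsf B_j^m$ all commute, so they have a joint eigenvector $\phi\in\mathcal H$. The vectors $\mathsf B^\bn\phi$ with $\bn\in\{0,\dots,m-1\}^\tg$ have distinct $\mathsf A$-characters. Hence $\dim\mathcal H\ge m^\tg$.

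Finally, consider the product of the $\phi(z+\bn\cdot\cB)$ over the same $\bn$. It is holomorphic and nonzero. It has constant multipliers along the $\cA_j$, and multipliers $\mathrm{const}\cdot e^{-2\pi i\,m'm^{\tg-1}\fa_j}$ along the $\cB_j$. By the argument principle it has $m'm^{\tg-1}\tg$ zeros. This number cannot be negative, so $m'>0$.
\end{proof}

\begin{remark}
For $\theta=1$ and $\tg>0$, the space $\mathcal H$ contains all the functions $e^{2\pi i\bn\cdot\fa/\beta}$ with $\bn\in\Z^\tg$. So the perturbative wavefunction $\psi$ has no quantum curve in positive genus, for any $\beta$.
\end{remark}

\section{Examples}
\subsubsection*{Painlev\'e I}
Take the smooth curve $y^2=x^3+tx+c$ with the data of Proposition \ref{prop:two}. Here $a=1$, $\ell=2$ and $\tg=1$. Put the base point at infinity. A quantum curve exists exactly for $\beta=m/m'>0$, and its least order is $2m$.

Let $m=1$ and $\theta(0)\ne0$, so that $w=w_2$ is monic of degree $m'$. At infinity, $\ep\partial_x\log\Psi_\theta=y+O(1/x)$ by Lemma \ref{lem:int}(c). Let $\mathrm{Wr}$ be the Wronskian of the two branches of $\Psi_\theta$. The form $d\log(\mathrm{Wr}/w)$ is holomorphic on $\C$ by Proposition \ref{prop:loc}, and has at most a simple pole at infinity. Hence it vanishes, and $w_1=-\ep w'$. The same asymptotics show that $w_0/w+y^2$ is bounded at infinity. The equation is therefore
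\[
\Big(\ep^2\frac{d^2}{dx^2}-\ep^2\frac{w'}{w}\frac{d}{dx}-x^3-tx-c+\hbar\frac{\varrho}{w}\Big)\Psi_\theta=0,\qquad\varrho\in\C[[\hbar]][x],\quad\deg_x\varrho\le m' .
\]
For $m'=1$ this is the shape found in \cite{Iw}. The count of $m'$ apparent singularities parallels \cite{Ru}.

\subsubsection*{Plane curves}
Take $\ell=1$ and $a=x(x-1)$, with $x$ unramified over $0,1,\infty$. Then $\Sigma$ is a smooth plane curve of degree $d$, and all three points of $S$ are tame. The case $d=2$ contains the Gauss curve of \cite{KO}, and every $\beta$ is allowed. For $d\ge3$ we need $\beta=m/m'>0$, and the least order is $d\,m^{(d-1)(d-2)/2}$.

The substitution $\beta^{1/2}\mapsto-\beta^{-1/2}$ fixes $\sQ$, and hence all $\omega_{g,n}$, but exchanges $m$ and $m'$. On a cubic, for instance, the same differentials give a quantum curve of order $3$ at $\beta=\frac12$ and one of order $6$ at $\beta=2$.

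\appendix
\section{Proofs of lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:inf}]
Write \eqref{eq:loop} as $U_d=0$, where $U_0=1$ and $U_{j+1}=YU_j+P_{d-1-j}+aH_{d-1-j}$. For $k\ge1$ we have
\[
\frac{x^kF(p)-x_q^kF(q)}{x-x_q}=x^{k-1}F(p)-x^{k-2}\frac{F(p)-F(q)}{\xi-\xi_q}+x_qF(q)\frac{x^{k-1}-x_q^{k-1}}{x-x_q}.
\]
The first term is killed by $E_q$, and the last is a polynomial in $x$ of degree at most $k-2$. Let $\tilde Y$ be the operator \eqref{eq:D} formed with $\xi$ and $\tilde a$. Then
\[
Y(x^kF)=x^{k+\ell}\big(\tilde Y-k\hbar\sQ\,\tilde a/\xi\big)F+a\cdot(\text{polynomial in $x$ of degree}\le k-2).
\]
This also holds for $k=0$ and $F=1$. Apply it with $k=j\ell$ and $F=\xi^{j\ell}U_j$. The last term is absorbed in $H_{d-1-j}$, whose degree bound is $j\ell-2$. Dividing by $x^{(j+1)\ell}$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scal}]
Use local coordinates $\zeta$ with $u=\zeta^e$ at the points of the fibre. All polar divisors through such points are then homogeneous for the scaling. So series have expansions in homogeneous components, and restriction to a diagonal does not lower $v_I$. We take $x_0$ finite. The shifts in Lemma \ref{lem:inf} obey the same estimates as $\hbar\sQ a\partial_p$.

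Call a series \emph{bounded} if $v_I\ge0$ for all $I$. Say that a bounded series has \emph{weight} $c$ if $v_I\ge c$ whenever $p\in I$. We show by induction on the level that the $H_b$ are bounded, that $aW-\eta$ has weight $k-1$, and that $u^{k-1}$ divides $P^{(N)}$. Since $v_I(dx/a)=1-k$ for $p\in I$, this gives the weak inequalities in (a).

Under the inductive hypothesis, inspection of \eqref{eq:D} shows that $Y$ preserves bounded series. It also shows that $Y'=Y-\eta$ takes weight $c$ to weight $\min(c+k-1,k)$. The bound $k$ comes from the terms of $E_q$ with $q\notin I$. So $\Rec^{(N)}$ is bounded. The $\cA$-cycles avoid the fibre, so $H^{(N)}$ is bounded by \eqref{eq:rec}, and $v_I(W^{(N)})\ge0$ if $p\notin I$. Now let $p\in I$.

If $k=1$, then $P_\eta$ is a unit on the fibre, so $aW^{(N)}$ is bounded. The terms $aH_b$, and the terms of $E_q$ with $q\notin I$, have positive order. Hence the parts of order zero obey a closed recursion. In it $a$ is replaced by $a'(x_0)u$ and $P_b$ by $P_b(x_0;\hbar)$, the $H_b$ are absent, and $E_q$ runs only over $q\in I$. This recursion never creates a spectator outside $I$. That proves (a) and (b).

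If $k\ge2$, then the following terms have weight $k$: those containing $aH_b$, those with two factors $Y'$, and those with one factor $Y'$ applied to a lower $P^{(j)}$. For $N\ge2$ it follows that
\[
P_\eta\,aW^{(N)}+\hbar^NP^{(N)}\quad\text{has weight }k .
\]
Since $dx/P_\eta$ is holomorphic and nonvanishing, $v_I(P_\eta)=1-1/e<1$. So $v_I(aW^{(N)})>k-1$ for the components with spectators, and for all components if $P^{(N)}=0$. This proves (c) and the strict inequality. The remaining component has weight $k-1$ by tameness. At level one we use \eqref{eq:02} and tameness.

In either case the loop equation now shows that $P^{(N)}(x,\eta)/u^{k-1}$ is holomorphic along the whole fibre. As the $\eta^b$ with $b<d$ form a basis, $u^{k-1}$ divides $P^{(N)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Throughout, $D$ is formed from the truncation of $W$ below the given level, which is symmetric. Put $\cO=\C[x,1/a]$, so that $\cO(\Sigma^\circ)=\bigoplus_{b<d}\cO y^b$. Write
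\[
\pi(x,y)=a^{-d}P(x,ay)=\sum_b\pi_b(x)y^b,\qquad\Pi=\sum_bD^b\pi_b .
\]
The operator $\Pi$ raises the level. Let $\Reg_i$ consist of the finite sums of products of an element of $\cO(\Sigma^\circ)$ in $p_i$ with a function of the other variables.

\emph{Step 1: commuting operators.} On $\fF_2$, let $\sw$ exchange $p_1$ and $p_2$, and write $x_i=x_{p_i}$. Put
\[
D_1F=D_{p_1}F+\delta\,\frac{F(p_2,p_2)-F(p_2,p_1)}{x_1-x_2},\qquad D_2=\sw D_1\sw,
\]
\[
\Tr F(p)=E_q[F(p,q)]-\delta F(p,p),
\]
where $D_{p_1}$ is $D$ acting in $p_1$. We claim that $D_1D_2=D_2D_1$ and $\Tr D_1=D\Tr$.

It suffices to check this when all variables lie in a union of small discs in $\Sigma^\circ\setminus\cR$ on which $x$ is injective. There, replace each series $F$ by a symmetric primitive $F^\flat$ in the spectators. For points $z_1,\dots,z_n$ in the discs, form
\[
\sum_{l\ge0}\frac{\delta^l}{l!}\sum_{i_1,\dots,i_l=1}^nF^\flat(z_1,z_2;z_{i_1},\dots,z_{i_l}).
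\]
These functions, for all $n$, determine $F^\flat$, since each level is polynomial in the multiplicities of the points.

Under this substitution, $E_q$ becomes $\delta\sum_{q=z_j}$, and $\partial_{p_i}+\delta\nabla_{p_i}$ becomes the total derivative in $x(z_i)$. Since $W$ is symmetric, $W(p_i)$ becomes $\partial_i\mathcal F$ for a symmetric function $\mathcal F$, for a suitable choice of primitives. So $D_i$ becomes
\[
\ep\,\partial_i+\partial_i\mathcal F+\delta\sum_{j\ne i}\frac{1-\sw_{ij}}{x_i-x_j},
\]
and $\Tr$ becomes $\delta\sum_{j\ge2}\sw_{2j}$, where $\sw_{ij}$ are the transpositions and $\sw_{22}=1$. These are gauge transforms of the Dunkl operators, which commute \cite{Du}. The first of them also commutes with each $\sw_{2j}$, $j\ge2$. This proves the claim.

\emph{Step 2: reordering.} For $f\in\cO$, write $f[x,x']=\frac{f(x)-f(x')}{x-x'}=\sum_lg_l(x)h_l(x')$ with $g_l,h_l\in\cO$. Directly from the definitions,
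\begin{align}
[D,f]F&=\hbar\sQ f'F+\textstyle\sum_lg_l\,E[h_lF],\label{eq:onecomm}\\
[D_1,f(x_2)]F&=-\delta f[x_1,x_2]\,\sw F,\label{eq:cross}\\
[D_2,f(x_2)]F&=\hbar\sQ f'(x_2)F+\delta f[x_1,x_2]\,\sw F+\textstyle\sum_lg_l(x_2)\Tr\big(h_l(x_2)F\big)(p_1).\notag
\end{align}
A \emph{word} is a product of operators $D_i$ and $f(x_i)$. Its degree is the number of factors $D_i$. For one-variable words $X,X'$ and $\phi\in\fF_0$, Step 1 gives
\begin{equation}\label{eq:tr}
\Tr(X_1X'_2\phi)=X\,E[X'\phi]-\delta XX'\phi .
\end{equation}

Let $\cN\subset\fF_0$ be a $\C[\hbar]$-submodule stable under all the maps $\phi\mapsto E[X\phi]$. Then permuting the letters of a word changes its value on $\cN$ by a sum of words of lower degree applied to $\cN$. This follows by induction on the degree from the commutators above. In the trace term, first bring the shorter word to the form $X_1X'_2$, and then use \eqref{eq:tr}.

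\emph{Step 3: approximate solutions.} Let $\cT_1(\cN)$ be the span of the $D^bf\phi$, and $\cT_2(\cN)$ the span of the $D_1^bf(x_1)D_2^cg(x_2)\phi$, where $b,c<d$, $f,g\in\cO$ and $\phi\in\cN$. Write $\cT_i=\cT_i(\fF_0)$. The $y^b$ with $b<d$ are a basis over $\cO$. Hence the lowest levels of elements of $\cT_1$ are exactly the terms regular on $\Sigma^\circ$, and the lowest level of an element of $\cT_2$ lies in $\Reg_1\cap\Reg_2$. Put
\[
\cN_n=\{\phi\in\fF_0:\Pi\phi\in\cT_1+O(n)\},\qquad\cE_n=\{F=O(n):F^{(n)}\in\Reg_1+\Reg_2\}.
\]
We prove two statements by induction on $n$.
\begin{itemize}
\item[$(a_n)$] $E[X\cN_{n-1}]\subset\cN_n$ for every one-variable word $X$.
\item[$(b_n)$] If $\Pi\phi=\sum_{b<d}\sum_lD^bf_l\phi_{bl}+O(n-1)$ with the $f_l$ linearly independent, then all $\phi_{bl}$ lie in $\cN_n$.
\end{itemize}
Both are trivial for $n=1$, since $\cN_1=\fF_0$.

Assume them for $n$. Then Step 2 applies to $\cN_n$, and $\Pi\cN_n\subset\cT_1(\cN_n)+O(n)$. In a word containing $d$ factors $D_i$, we can move these to the right and use this relation to lower the degree. By induction on the degree, words in one and in two variables map $\cN_n$ into
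\begin{equation}\label{eq:red}
\cT_1(\cN_n)+O(n)\qquad\text{and}\qquad\cT_2(\cN_n)+\cE_n
\end{equation}
respectively.

Let $\phi\in\cN_n$. By \eqref{eq:tr}, $\Pi E[X\phi]=\Tr(\Pi_1X_2\phi)+\delta\,\Pi X\phi$. Both $\Tr$ and $\delta$ raise the level. So \eqref{eq:red} and \eqref{eq:tr} put the right side in $\cT_1+O(n+1)$. This proves $(a_{n+1})$.

Write $\equiv$ for equality modulo $\cT_2+\cE_{n+1}$. By \eqref{eq:cross} and \eqref{eq:red}, we have $X_1X_2'\phi\equiv X_2'X_1\phi$ for $\phi\in\cN_n$. Now let
\[
\Pi\phi=\sum D^bf_l\phi_{bl}+e,\qquad e=O(n).
\]
By $(b_n)$ we have $\phi_{bl}\in\cN_n$, so $\Pi\phi_{bl}\in\cT_1(\cN_n)+e_{bl}$ with $e_{bl}=O(n)$. Therefore
\[
\Pi_2\Pi_1\phi\equiv\Gamma:=\sum_{b,l}D_1^bf_l(x_1)\,e_{bl}(p_2)+\Pi_2\,e(p_1),
\]
and likewise $\Pi_1\Pi_2\phi\equiv\sw\Gamma$. Hence
\begin{equation}\label{eq:Gamma}
\Gamma-\sw\Gamma\equiv0 .
\end{equation}

At level $n$ we have $\Gamma^{(n)}=\sum y_1^bf_l(x_1)e^{(n)}_{bl}(p_2)$. Since $\sw\Gamma^{(n)}\in\Reg_2$, equation \eqref{eq:Gamma} gives $\Gamma^{(n)}\in\Reg_2$. By linear independence, each $e^{(n)}_{bl}$ is regular on $\Sigma^\circ$. This proves $(b_{n+1})$.

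\emph{Step 4: the next level.} Take $\phi=1$ and $n=N$. By \eqref{eq:loop} and \eqref{eq:onecomm}, we have $\Pi1\in\cT_1+e$, where $e=O(N)$ and $e^{(N)}=-\pi_yW^{(N)}$. By $(b_{N+1})$ we may choose $e_{bl}=O(N+1)$. Then $\Gamma=O(N+1)$, and the first sum in $\Gamma^{(N+1)}$ lies in $\Reg_1$.

Writing $e$ for $e^{(N)}$, the level $N+1$ part of $\Pi_2e(p_1)$ is
\[
\hbar^2\pi_y(p_2)\nabla_{p_2}e(p_1)+(\Pi1)^{(1)}(p_2)\,e(p_1)+\delta\,\mathcal K\cdot\big(e(p_1)-e(p_2)\big),
\]
where $\mathcal K=\pi(x_1,y_2)/((y_2-y_1)(x_2-x_1))$. The second term lies in $\Reg_2$, because $1\in\cN_2$.

On $\Sigma^\circ\times\Sigma^\circ$, the only pole of $\mathcal K$ is a simple one on the diagonal. So $\mathcal K+\sw\mathcal K$ is regular, and the antisymmetrization of the third term lies in $\Reg_1+\Reg_2$.

By \eqref{eq:Gamma}, the antisymmetrization of the first term lies there too. It equals
\[
-\hbar^2\pi_y(p_1)\pi_y(p_2)\,\frac{\alpha}{dx_1dx_2}.
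\]
Since $dx/\pi_y$ is holomorphic on $\Sigma^\circ$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:int}]
(a) Integrate one variable at a time, with independent endpoints. A meromorphic family of residue-free forms has a meromorphic primitive. So it suffices to show that each partial integral is residue-free in the next variable.

Such a residue vanishes when the two endpoints of one path coincide, provided that the pole is not conjugate to an endpoint of that path. It is therefore enough to show that it vanishes after differentiating in one endpoint of each such path. What remains is either a residue of $\omega_{g,n}$ or the residue in RTR4, and both are zero.

The order of integration is immaterial for short paths, and hence for all paths by analytic continuation. An $\cA$-cycle contributes zero, as we see by integrating over it first.

(b), (c) Let $\Omega$ be a partial integral in which the first variable $p$ is free. Let $I$ be a set of free variables and endpoints near a tame fibre, with $p\in I$. We claim that $v_I(\Omega)\ge0$, with strict inequality if some argument of $\omega_{g,n}$ has no variable or endpoint in $I$.

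With no integrations this is Lemma \ref{lem:scal}(a). For one more integration, split the path so that at most one endpoint is in $I$. If neither is, the path can be kept away from the fibre, and we get $v_I>0$. Suppose that one endpoint $z$ is in $I$. A homogeneous component violating the claim is killed by $d_z$, so it is independent of $z$. It would then force $v_{I\setminus z}\le0$, contrary to the previous case. This proves the claim.

For (b), let $I$ be the set of base endpoints near one tame fibre, and keep a free variable away from it. By the claim and RTR1, $v_I(d_o\Omega)>0$ for each $o\in I$. So $\Omega$ is a term independent of these endpoints plus components of positive degree. The limit along generic rays is this first term. We obtain the same term by setting the endpoints equal to the $s_i$ one at a time, as in the iterated integrals of \cite{KO}. Indeed, each substitution is allowed by the case of a single endpoint, and it preserves degrees.

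For (c), let $I$ consist of $p$, all upper endpoints, and the base endpoints in the fibre. Apply the claim, substitute the base points, and set $p$ and the upper endpoints equal to $z$.
\end{proof}

\end{document}
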